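\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Indecomposable summands of coordinate rings]{Indecomposable summands of homogeneous coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective variety over a field $k$ of positive characteristic. Bleher and Chinburg proved that for curves, acyclic surfaces and projective three-space, the graded pieces of suitable section modules involve only finitely many indecomposable $kG$-modules, with multiplicities given by generalized Hilbert polynomials. We give a short proof of this theorem, which also covers projective spaces of every dimension. The main step shows, using a single $\Tor$ module, that for an action without fixed points finiteness is inherited from the proper subgroups.
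\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a field of characteristic $p>0$, and let a finite group $G$ act over $k$ on a projective $k$-scheme $X$. An ample $G$-equivariant line bundle $\LL$ and a coherent $G$-sheaf $\FF$ determine a graded $kG$-module
$$S(X,\FF,\LL)=\bigoplus_{n\ge0}\HH^0(X,\FF\otimes\LL^n).$$
When $p$ divides $\#G$, there are usually infinitely many indecomposable $kG$-modules, and Euler characteristics do not tell us which of them occur. The purpose of this paper is to give a simple proof of the finiteness theorem of Bleher and Chinburg \cite[Thm.~1.11]{BC}, whose terminology we adopt. Earlier work is discussed at the end of this introduction.

\begin{dfn}
\label{def:finite}
Let $M=\bigoplus_{n\ge0}M_n$ be a graded $kG$-module with each $M_n$ of finite dimension.
\begin{enumerate}
\item[i.] $M$ is \emph{indecomposably finite} if the indecomposable summands of the $M_n$ fall into finitely many isomorphism classes.
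\item[ii.] A \emph{polynomial description} of $M$ is a family of isomorphisms
$$M_{tm+a}\cong\bigoplus_{j=1}^c T_j^{P_{a,j}(t)}\qquad(0\le a<m,\ t\gg0),$$
where $m>0$, the $T_j$ are indecomposable, $P_{a,j}\in\mathbb{Q}[t]$, and for each $j$ some $P_{a,j}$ is non-zero. Its \emph{degree} is the largest degree of a $P_{a,j}$.
\end{enumerate}
\end{dfn}

We call $X$ \emph{acyclic} if $\HH^i(X,\OO_X)=0$ for $i>0$. The action is \emph{generically free} if it is free on a dense $G$-stable open set. Let $q$ be the order of a Sylow $p$-subgroup of $G$. Let $m_1>0$ be any integer such that $\LL^{m_1}$ is globally generated and $\HH^i(X,\LL^{sm_1})=0$ for all $i,s>0$.

\begin{thm}
\label{thm:main}
Let $X$ be a smooth projective variety over $k$ with a generically free action of $G$, and let $r>0$. Suppose that we are in one of three cases:
\begin{enumerate}
\item[i.] $X$ is a curve and $\FF$ is any non-zero coherent $G$-sheaf;
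\item[ii.] $X$ is an acyclic surface, $\FF=\OO_X$, and $qm_1$ divides $r$;
\item[iii.] $X=\PP^N_k$ for some $N$, $\LL=\OO_X(1)$ and $\FF=\OO_X$.
\end{enumerate}
Then $S(X,\FF,\LL^r)$ is indecomposably finite, and it has a polynomial description of degree $\dim\supp(\FF)$.
\end{thm}

In \cite{BC}, part (iii) is proved for $N\le3$. Part (ii) is proved there with $r=m_2^2(\#G)m_1$, where $m_2=\#G/q$ and $\LL^{m_1}$ is very ample.

Parts (ii) and (iii) will follow by induction on $\#G$ from the next result. Throughout, a \emph{graded algebra} is a finitely generated commutative $k$-algebra $A=\bigoplus_{n\ge0}A_n$ with $\dim_kA_0<\infty$, and group actions preserve degrees.

\begin{thm}
\label{thm:crit}
Let $G$ act on a graded algebra $A$, and compatibly on a finitely generated graded $A$-module $M$. Suppose that $G$ fixes no closed point of $\Proj A$. If $M$ is indecomposably finite over every proper subgroup of $G$, then it is indecomposably finite over $G$.
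\end{thm}

The paper is organized as follows. In \S\ref{s:prelim} we collect standard facts. In \S\ref{s:crit} we prove Theorem \ref{thm:crit}. The idea is that the failure of the $M_n$ to be built from a given finite list of indecomposables is measured by one finitely generated module over the invariants. For a suitable list, traces from proper subgroups annihilate this module, so it vanishes in large degrees. In \S\ref{s:var} we deduce Theorem \ref{thm:main}, which completes the main argument. The independent \S\ref{s:compl} has two complements. One shows that the condition on $r$ in part (ii) cannot be dropped, answering a question in \cite{BC}. The other is a short derivation of the finiteness theorem of \cite{BC} for Grothendieck groups.

We now turn to the literature. The proof in \cite{BC} uses $\gamma$-filtrations and Riemann--Roch theory for curves. For surfaces it produces a fixed point from Katz's congruence for zeta functions and a specialization argument, and for $\PP^3_k$ it splits Koszul complexes. None of this is needed here. In particular, Theorem \ref{thm:crit} spares us from proving that a fixed point exists. When there is one, we use the idea from \cite{BC} of splitting off an invariant section by evaluating there.

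Part (iii) is not new for any $N$. Karagueuzian and Symonds \cite{KS} proved it over finite fields. The simplest earlier proof known to us, and the one closest to ours, is that of Symonds \cite{Sy2}, which works over any field. It shows that a \v{C}ech complex of localizations of the polynomial ring splits over $kG$ in a range of degrees, and it obtains finiteness together with that splitting. The induction over $p$-groups and the division by norms in \S\ref{ss:proj} come from that paper. Theorem \ref{thm:crit} replaces the \v{C}ech complex and its splitting. The price is that we do not recover Symonds' bounds on degrees and regularity.

That finiteness implies polynomial multiplicities is also due to Symonds \cite{Sy1,Sy3}; we include a proof. In \cite[\S\S2--4]{Sy3} he applies functors to $M$ to obtain modules over the invariants, and bounds their supports using traces, following Feshbach and Fleischmann. His multiplicity modules treat one indecomposable at a time. What we add is the use of a functor which detects all unwanted indecomposables at once. It is built from Auslander's projectivization \cite[\S II.2]{ARS}.

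\section{Preliminaries}
\label{s:prelim}

We use the following standard facts about an ample line bundle $\LL$ on a projective $k$-scheme $X$ (see for instance \cite[Tag 0B5T]{Stacks}). The ring $A=S(X,\OO_X,\LL)$ is a graded algebra with $\Proj A=X$, and $S(X,\FF,\LL)$ is a finitely generated $A$-module. For $n\gg0$ the higher cohomology of $\FF\otimes\LL^n$ vanishes, and $\dim_k\HH^0(X,\FF\otimes\LL^n)$ is a polynomial in $n$ of degree $\dim\supp(\FF)$. By Noether's theorem, $A^G$ is a graded algebra over which $A$ is finite.

For a finite dimensional $kG$-module $T$, let $\add T$ be the class of direct summands of the modules $T^a$, $a\ge0$. By the Krull--Schmidt theorem, $M$ is indecomposably finite if and only if there is a $T$ with $M_n\in\add T$ for all $n$, or equivalently for all $n\gg0$. The property is therefore preserved by graded summands, finite direct sums, restriction and induction.

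\begin{lemma}
\label{lem:reduce}
Let $\bar k$ be an algebraic closure of $k$, and let $P$ be a Sylow $p$-subgroup of $G$. If $\bar k\otimes_kM$ is indecomposably finite over $\bar kP$, then $M$ is indecomposably finite over $kG$.
\end{lemma}

\begin{proof}
Every $\bar kG$-module $V$ is a summand of $\Ind_P^GV$, since $[G:P]$ is prime to $p$. So there is a $\bar kG$-module $T$ with $\bar k\otimes_kM_n\in\add T$ for all $n$. Write $T=\bar k\otimes_{k'}T'$, where $k'/k$ is finite and $T'$ is a finite dimensional $k'G$-module. Over $kG$, the module $T$ is a direct sum of copies of $T'$, and $M_n$ is a summand of $\bar k\otimes_kM_n$. Thus $M_n$ is a summand of a direct sum of copies of $T'$. Having finite dimension, it lies in a finite subsum, so $M_n\in\add T'$.
\end{proof}

\begin{lemma}
\label{lem:norm}
Suppose $k$ is infinite, $\NN$ is a globally generated $G$-equivariant line bundle on $X$, and $\Sigma\subset X$ is a finite set of points, not necessarily closed. Then $\NN^{\#G}$ has an invariant section vanishing at no point of $\Sigma$.
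\end{lemma}

\begin{proof}
The sections of $\NN$ vanishing at a given point form a proper subspace. Hence some section $u$ vanishes at no point of $G\Sigma$. Take $\prod_{g\in G}gu$.
\end{proof}

\section{Graded modules: a criterion for indecomposable finiteness}
\label{s:crit}

Let $T$ be a finite dimensional $kG$-module, let $E=\End_{kG}(T)$, and let $J$ be the radical of $E$. For a $kG$-module $V$, regard $h(V)=\Hom_{kG}(T,V)$ as a right $E$-module. Define $k$-linear functors $\Phi_i(V)=\Tor_i^E(h(V),E/J)$ for $i=0,1$, so that there is a natural exact sequence
\begin{equation}
\label{eq:tor}
0\to\Phi_1(V)\to h(V)\otimes_EJ\to h(V)\to\Phi_0(V)\to0.
\end{equation}

\begin{lemma}
\label{lem:functor}
\begin{enumerate}
\item[i.] Let $R$ be a graded algebra, and let $M$ be a finitely generated graded $R$-module on which $G$ acts $R$-linearly. Then $\Phi_i(M)=\bigoplus_n\Phi_i(M_n)$ is a finitely generated graded $R$-module for $i=0,1$.
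\item[ii.] Suppose $kG$ is a summand of $T$, and $\dim_kV<\infty$. Then $\Phi_1(V)=0$ if and only if $V\in\add T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By functoriality, (\ref{eq:tor}) with $V=M$ is a sequence of graded $R$-modules. Now $h(M)$ is a submodule of $M^{\dim T}$, and $h(M)\otimes_EJ$ is a quotient of $h(M)^{\dim J}$. Since $R$ is Noetherian, all four terms are finitely generated.

(ii) If $V\in\add T$, then $h(V)\in\add E$ is projective, so $\Phi_1(V)=0$. Conversely, suppose $\Phi_1(V)=0$. The kernel $K$ of a projective cover of $h(V)$ satisfies $K/KJ\cong\Phi_1(V)=0$, so $K=0$ and $h(V)$ is projective. A finite set of generators of $h(V)$ gives a map $\pi:T^a\to V$ with $h(\pi)$ surjective. Let $\sigma$ be an $E$-linear section of $h(\pi)$, and let $e\in E$ be a projection onto the summand $kG$. For every $kG$-module $W$ we have naturally $h(W)e=\Hom_{kG}(kG,W)=W$, and the action of $eEe=(kG)^{\mathrm{op}}$ gives the $kG$-module structure of $W$. So $\sigma$ restricts to a $kG$-linear section $V\to T^a$ of $\pi$.
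\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By hypothesis we can choose $T$, having $kG$ as a summand, such that $\Ind_H^GM_n\in\add T$ for all $n$ and all proper subgroups $H$.

Let $x$ be a closed point of $\Proj A$, and let $H\ne G$ be its stabilizer. Choose a homogeneous $f\in A$ of positive degree which vanishes at every point of the orbit $Gx$ except $x$. The $H$-invariant element $a=\prod_{g\in H}gf$ has the same property. Thus the trace
$$y=\sum_{g\in G/H}ga\in A^G$$
does not vanish at $x$, since exactly one of its terms is non-zero there. Multiplication by $y$ is the composite of the $kG$-linear maps
$$M_n\longrightarrow\Ind_H^GM_n\longrightarrow M_{n+\deg y},\qquad
v\mapsto\sum_{g\in G/H}g\otimes g^{-1}v,\quad g\otimes w\mapsto g(aw).$$
Since $\Phi_1$ vanishes on the middle term, $y$ annihilates $\Phi_1(M)$.

As $\Proj A$ is Noetherian, finitely many such traces $y_1,\ldots,y_s$ have no common zero on it. Then $A/(y_1,\ldots,y_s)$ has finite dimension, so $A$ and $M$ are finite over $R=k[y_1,\ldots,y_s]$. By Lemma \ref{lem:functor}(i), $\Phi_1(M)$ is finite over $R$. It is annihilated by every $y_j$, so it has finite dimension over $k$. Hence $\Phi_1(M_n)=0$ for $n\gg0$, and Lemma \ref{lem:functor}(ii) gives $M_n\in\add T$ for $n\gg0$.
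\end{proof}

The functor $\Phi_0$ takes care of the multiplicities.

\begin{lemma}
\label{lem:poly}
If $\FF\ne0$ and $M=S(X,\FF,\LL)$ is indecomposably finite, then $M$ has a polynomial description of degree $\dim\supp(\FF)$.
\end{lemma}

\begin{proof}
Write $M_n\cong\bigoplus_{j=1}^cT_j^{\mu_j(n)}$ with the $T_j$ indecomposable and pairwise non-isomorphic, and take $T=\bigoplus_jT_j$. Then $E/J=\prod_jD_j$ for division algebras $D_j$, and $\Phi_0(T_j)=D_j$. So the $D_j$-component of $\Phi_0(M)$ has dimension $\mu_j(n)\dim_kD_j$ in degree $n$. By Lemma \ref{lem:functor}(i), this component is a finitely generated module over $S(X,\OO_X,\LL)^G$.

By the Hilbert--Serre theorem, there are $m>0$ and $P_{a,j}\in\mathbb{Q}[t]$ with $\mu_j(tm+a)=P_{a,j}(t)$ for $t\gg0$. Discard those $j$ for which all $P_{a,j}$ are zero. The non-zero $P_{a,j}$ have positive leading coefficients, and $\sum_jP_{a,j}(t)\dim_kT_j=\dim_kM_{tm+a}$ for $t\gg0$. Their largest degree is therefore $\dim\supp(\FF)$.
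\end{proof}

\section{Smooth projective varieties: proof of Theorem \ref{thm:main}}
\label{s:var}

By Lemma \ref{lem:poly}, only indecomposable finiteness remains to be proved. By Lemma \ref{lem:reduce} and flat base change, we may work under the following hypothesis.

\begin{hypo}
The field $k$ is algebraically closed, and $G$ is a $p$-group of order $q$. The scheme $X$ is smooth, projective and equidimensional, but may be disconnected.
\end{hypo}

\subsection{Curves}
\label{ss:curve}

\begin{lemma}
\label{lem:curve}
Let $C$ be a projective $G$-scheme of dimension at most $1$, and let $\FF$ be a coherent $G$-sheaf with $\HH^1(C,\FF)=0$. Let $t$ be an invariant section of a $G$-equivariant line bundle $\NN$. Suppose $t$ vanishes at no associated point of $\FF$ and at no closed point with non-trivial stabilizer. Then multiplication by $t$ embeds $\HH^0(C,\FF)$ in $\HH^0(C,\FF\otimes\NN)$ as a summand with a free complement.
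\end{lemma}

\begin{proof}
The map $t:\FF\to\FF\otimes\NN$ is injective. Its cokernel $\mathcal{Q}$ is supported on a finite set of closed points, which $G$ permutes freely. So $\HH^0(C,\mathcal{Q})$, being the direct sum of the stalks, is a free $kG$-module. The sequence
$$0\to\HH^0(C,\FF)\to\HH^0(C,\FF\otimes\NN)\to\HH^0(C,\mathcal{Q})\to0$$
is exact because $\HH^1(C,\FF)=0$, and it therefore splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Replacing $\LL$ by $\LL^r$, we may assume $r=1$. Only finitely many closed points of $X$ have non-trivial stabilizer. By Lemma \ref{lem:norm}, some $\LL^m$ with $m>0$ has an invariant section which is non-zero at these points and at the associated points of $\FF$. Let $M=S(X,\FF,\LL)$. Lemma \ref{lem:curve}, applied to $\FF\otimes\LL^n$, shows that for $n\gg0$ the module $M_{n+m}$ is the direct sum of $M_n$ and a free module. Hence $M$ is indecomposably finite.
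\end{proof}

\subsection{Acyclic surfaces}
\label{ss:surface}

Put $\NN=\LL^r=(\LL^{r/q})^q$. Acyclicity, the choice of $m_1$ and Lemma \ref{lem:norm} give two properties:
\begin{enumerate}
\item[a.] $\HH^i(X,\NN^n)=0$ for all $i>0$ and $n\ge0$;
\item[b.] for each finite $\Sigma\subset X$, some invariant section of $\NN$ vanishes at no point of $\Sigma$.
\end{enumerate}
These properties and generic freeness persist when we pass to a subgroup, or to a connected component of $X$ and its stabilizer.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We show that (a), (b) and generic freeness imply that $A=S(X,\OO_X,\NN)$ is indecomposably finite. Since $A$ is a finite sum of modules induced from the stabilizers of the components, we may assume $X$ is connected. Then $A_0=k$. We use induction on $\#G$, the trivial group being clear. If $G$ fixes no closed point, Theorem \ref{thm:crit} applies. So suppose $G$ fixes a closed point $x$.

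The locus $B\subset X$ where the action is not free is closed, of dimension at most $1$. By (b), choose $s\in A_1^G$ which is non-zero at $x$ and at the generic points of $B$. Its zero scheme $C$ is a $G$-stable curve, and $C\cap B$ is finite. By (b) again, choose $t\in A_1^G$ which is non-zero on $C\cap B$ and at the associated points of $C$.

Put $C_n=\HH^0(C,\NN^n|_C)$. For $n\ge1$, property (a) and the cohomology sequence of $0\to\NN^{n-1}\to\NN^n\to\NN^n|_C\to0$ give $\HH^1(C,\NN^n|_C)=0$ and an exact sequence
\begin{equation}
\label{eq:restrict}
0\to A_{n-1}\xrightarrow{\ s\ }A_n\to C_n\to0.
\end{equation}
By repeated use of Lemma \ref{lem:curve}, multiplication by $t^{n-1}$ is injective on $C_1$, and
$$C_n=t^{n-1}C_1\oplus F_n\qquad\text{with $F_n$ free.}$$

The linear form $u\mapsto(u/s)(x)$ on $A_1$ is $G$-invariant and takes $s$ to $1$. Its kernel $U$ is thus a $kG$-complement to $ks=sA_0$, and $U$ restricts isomorphically to $C_1$. It follows that $t^{n-1}U\subset A_n$ restricts isomorphically to $t^{n-1}C_1$. The free module $F_n$ also lifts to $A_n$. So (\ref{eq:restrict}) splits, and $A_n\cong A_{n-1}\oplus U\oplus F_n$. Hence $A_n\in\add(k\oplus U\oplus kG)$ for all $n$.
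\end{proof}

\subsection{Projective spaces}
\label{ss:proj}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We have $\HH^0(X,\LL^{rn})=\Sym^{rn}(W)$ with $W=\HH^0(X,\LL)$. It thus suffices to show that $S=\Sym(W)$ is indecomposably finite for every finite dimensional $kG$-module $W$. We use induction on $q=\#G$, the case $q=1$ being clear.

Let $W_0$ be the submodule spanned by the elements $gw-w$, and let $x_1,\ldots,x_e\in W$ lift a basis of $W/W_0$. Then $S=\Sym(W_0)[x_1,\ldots,x_e]$ and $gx_i\in x_i+W_0$. So the invariant $d_i=\prod_{g\in G}gx_i$ is a monic polynomial of degree $q$ in $x_i$ with coefficients in $\Sym(W_0)$. The space $S'$ of polynomials having degree less than $q$ in each $x_i$ is a graded $kG$-submodule of $S$. Division with remainder gives
\begin{equation}
\label{eq:divide}
S=\bigoplus_{\alpha_1,\ldots,\alpha_e\ge0}d_1^{\alpha_1}\cdots d_e^{\alpha_e}\,S'.
\end{equation}
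In particular, $S'$ is isomorphic as a graded $kG$-module to $A=S/(d_1,\ldots,d_e)$. Being a summand of $S$, it is indecomposably finite over every proper subgroup, by induction.

A closed point of $\Proj S$ fixed by $G$ is a $G$-stable line $kv$ in the dual of $W$. A $p$-group acts trivially on a line, so $v$ vanishes on $W_0$. Then $d_i(v)=x_i(v)^q$, which is non-zero for some $i$. Thus $G$ fixes no closed point of $\Proj A$. By Theorem \ref{thm:crit}, $A$ is indecomposably finite. By (\ref{eq:divide}), so is $S$.
\end{proof}

\section{Complements}
\label{s:compl}

\subsection{A surface for which divisibility is needed}

Graded algebras which are not indecomposably finite are known from \cite{Sy2}. We obtain one from an acyclic surface, using the familiar Kronecker modules of the Klein four group.

Let $p=2$. Let $G=(\mathbb{Z}/2)^2$ act on $k[x,y,z]$ by fixing $x$ and $y$, with its two generators sending $z$ to $z+x$ and to $z+y$. Let $X\subset\PP_k^2\times\PP_k^1$ be the blow-up of the point $x=y=0$, and let $\LL=\OO(1,1)|_X$, which is very ample. For $n\ge0$, the direct image of $\LL^n$ on $\PP^1_k$ is $\bigoplus_{j=0}^n\OO(n+j)$, and the higher direct images vanish. So $X$ is acyclic and we may take $m_1=1$. The module $\HH^0(X,\LL^n)$ consists of the forms of degree $2n$ having degree at most $n$ in $z$.

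Suppose $n\equiv1\bmod4$. Division by the invariant $z(z+x)(z+y)(z+x+y)$ shows that $\HH^0(X,\LL^n)$ has a summand isomorphic to
$$V_n=k[x,y]_{n+1}\oplus z\,k[x,y]_n.$$
An endomorphism of $V_n$ induces maps $\beta$ on the radical $k[x,y]_{n+1}$ and $\alpha$ on the quotient $k[x,y]_n$, with $\beta(xf)=x\alpha(f)$ and $\beta(yf)=y\alpha(f)$. These equations give $y^n\alpha(x^n)=x^n\alpha(y^n)$, and then force $\alpha$ and $\beta$ to be the same scalar. So $V_n$ is indecomposable, of dimension $2n+3$. Thus $S(X,\OO_X,\LL^r)$ is not indecomposably finite for any odd $r$. Taking $r=1=m_1m_2^2$ gives a negative answer to the question in \cite[Rem.~6.2.8]{BC}.

\subsection{Classes in Grothendieck groups}

For completeness we note that the other general finiteness theorem of Bleher and Chinburg \cite[Thms.~1.1 and 1.5]{BC} follows from the classical argument for the existence of Hilbert polynomials. Let $X$ now be projective over a commutative Noetherian ring $R$, with $G$ acting over $R$. Let $f_\FF(n)$ be the class of $\HH^0(X,\FF\otimes\LL^n)$ in the Grothendieck group $G_0(RG)$, and put $\Delta_mf(n)=f(n+m)-f(n)$. We claim that for $\FF\neq0$ there are integers $m>0$ and $0\le\ell\le\dim\supp(\FF)$ with $\Delta_m^{\ell+1}f_\FF(n)=0$ for $n\gg0$.

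By graded prime avoidance, some positive power of $\LL$ has a section vanishing at no associated point of $\FF$. Its norm is an invariant section of some $\LL^{m'}$ with the same property, and gives an exact sequence $0\to\FF\to\FF\otimes\LL^{m'}\to\FF'\to0$. Then $\Delta_{m'}f_\FF(n)=f_{\FF'}(n)$ for $n\gg0$, and $\supp(\FF')$ is nowhere dense in $\supp(\FF)$. The claim follows by Noetherian induction, since the operator $\Delta_m$ is a multiple of $\Delta_{m'}$ whenever $m'$ divides $m$.

For $t_0$ large, $t\ge t_0$ and $0\le a<m$, Newton's formula now gives
$$f_\FF(tm+a)=\sum_{i=0}^{\ell}\binom{t-t_0}{i}\,\Delta_m^if_\FF(t_0m+a).$$
So all the $f_\FF(n)$, $n\ge0$, lie in a finitely generated subgroup. Expanding the finitely many coefficients in classes of indecomposable modules gives a polynomial description in $G_0(RG)$ of degree at most $\dim\supp(\FF)$.

\end{document}
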